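\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Zbar}{\overline{\ZZ}}
\newcommand{\Qab}{\QQ^{\mathrm{ab}}}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\begin{document}

\title{Abelian numbers of height less than $(\log 2)/4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By work of Amoroso--Dvornicich, Ishak--Mossinghoff--Pinner--Wiles and Okazaki, the least positive Weil height in the maximal abelian extension of $\QQ$ is $(\log 7)/12 = 0.1621\ldots$. We show that the next value is $(\log 2)/4 = 0.1732\ldots$ among numbers whose ramification at $2$, $3$ or $5$ cannot be removed by a root of unity, and that all remaining positive heights exceed $0.1706$. The main step is to solve a system of three quadrics in numbers with small denominators.
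\end{abstract}

\maketitle

\section{Introduction}

Call an algebraic number \emph{abelian} if it lies in the maximal abelian extension $\Qab$ of $\QQ$. Let $h$ be the absolute logarithmic Weil height and $\mu$ the group of roots of unity. Amoroso--Dvornicich \cite{ad} proved that $h(\alpha) \geq (\log 5)/12$ for every nonzero abelian number $\alpha \notin \mu$, and found an example of height $(\log 7)/12$. Ishak--Mossinghoff--Pinner--Wiles \cite{impw} raised the lower bound to $0.155097$, and reduced the question of whether the example is optimal to conductors prime to $6$. Okazaki \cite{okazaki} recently treated these conductors, so the least positive height is $(\log 7)/12$. It is attained by the normalized Gauss sum
\[
\gamma = \frac{1}{\sqrt{-7}} \sum_{j=1}^{6} \chi(j) \zeta_7^j,
\]
where $\chi$ is a cubic character modulo $7$ and $\zeta_m = e^{2\pi i/m}$.

This paper concerns the next value of the height. The candidate is $(\log 2)/4$, which is the height of $(1+\sqrt{-7})/\sqrt{8}$ because the square of this number is a root of $2X^2+3X+2$. Define the \emph{level} of an abelian number $\alpha$ to be the least $m$ such that $\mu\alpha$ meets $\QQ(\zeta_m)$. Our main result is the following. (The proof is completed in \S\ref{sec:small}.)

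\begin{theorem} \label{T:main}
Let $\alpha$ be an abelian number of level $m$ with $0 < h(\alpha) < (\log 2)/4$.
\begin{enumerate}
\item[(a)] If $\gcd(m,30) > 1$, then $\alpha \in \mu\gamma \cup \mu\gamma^{-1}$. In particular, $h(\alpha) = (\log 7)/12$.
\item[(b)] If $\gcd(m,30) = 1$, then $h(\alpha) > 0.1706$.
\end{enumerate}
\end{theorem}

Part (a) is best possible, as $(1+\sqrt{-7})/\sqrt{8}$ has level $28$. We expect that case (b) never occurs, but we have not proved this. Thus the second smallest height is determined exactly for the levels in (a), while for $\Qab$ as a whole it is confined to the interval $[0.1706, 0.1733]$.

The earlier lower bounds rest on congruences between $\alpha$ and one conjugate at a time. For levels divisible by $5$ we instead use all of the conjugates under an inertia subgroup at once, by viewing multiplication by $\alpha$ as a unitary matrix over a smaller cyclotomic field. The minors of this matrix have a common denominator controlled by $h(\alpha)$, so few of them can be nonzero. This is a version with denominators of the mean square method of Cassels \cite{cassels}. When $5$ exactly divides the level, it leads to a system of quadrics (\S\ref{sec:reduction}), which we solve by hand (\S\ref{sec:solving}). For (b), we carry over to the prime $5$ a descent that Okazaki performs at the prime $3$, and combine it with an auxiliary function in the manner of Smyth \cite{smyth}.

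For one natural subfield of $\Qab$ we obtain a complete answer.

\begin{corollary} \label{C:main}
The least positive height in the compositum of all quadratic fields is $(\log 2)/4$.
\end{corollary}

\section{Heights and means}

Let $\Zbar$ be the ring of algebraic integers. Every algebraic number can be written as $P/Q$ with $P, Q \in \Zbar$ coprime; we call such a $Q$ a \emph{denominator}. An algebraic number is \emph{unimodular} if all of its conjugates have absolute value $1$. We write $A(x)$ for the arithmetic mean of the conjugates of $x$, and $G(x)$ for the geometric mean of their absolute values.

\begin{lemma} \label{lem:means}
The function $G$ is multiplicative and has the following properties.
\begin{enumerate}
\item[(a)] If $x \in \Zbar$ is nonzero, then $G(x) \geq 1$.
\item[(b)] If $x,y$ are totally nonnegative, then $A(x) \geq G(x)$ and
\[
G(x+y) \geq G(x) + G(y), \qquad G(x+y)^2 \geq G(x-y)^2 + 4G(x)G(y).
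\]
\item[(c)] If $P,Q \in \Zbar$ and $P/Q$ is unimodular, then $h(P/Q) \leq \log G(Q)$, with equality when $P$ and $Q$ are coprime.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) holds because the norm of $x$ is a nonzero integer. In (b), the first two claims are the AM--GM inequality and the superadditivity of the geometric mean. The third follows from the second and the identity $(x+y)^2 = (x-y)^2 + 4xy$. In (c), the archimedean places contribute $\log G(Q)$ to the height of the point $(P:Q)$. Each finite place contributes at most $0$, with equality in the coprime case.
\end{proof}

We quote two results, from \cite{schinzel} and \cite{ad} respectively.

\begin{theorem}[Schinzel, Amoroso--Dvornicich] \label{T:known}
Let $\alpha \notin \mu$ be a nonzero abelian number.
\begin{enumerate}
\item[(a)] If $\alpha$ is not unimodular, then $h(\alpha) \geq \frac12 \log \frac{1+\sqrt5}{2} > 0.24$.
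\item[(b)] In all cases, $h(\alpha) \geq (\log 5)/12 > 0.13$.
\end{enumerate}
\end{theorem}

We say that $\alpha$ is \emph{small of level $m$} if it has level $m$, lies in $\QQ(\zeta_m)$, and satisfies $0 < h(\alpha) < (\log 2)/4$. Such an $\alpha$ is unimodular by Theorem~\ref{T:known}(a). Moreover $m \not\equiv 2 \pmod 4$, and $\mu\alpha$ does not meet $\QQ(\zeta_{m/p})$ for any prime $p \mid m$.

We will check integrality one rational prime $\ell$ at a time. The ring $\ZZ_{(\ell)}[\zeta_m]$ is a semilocal Dedekind domain, hence principal, so any $\alpha \in \QQ(\zeta_m)$ equals $a/b$ with $a,b$ coprime in this ring. We call this a \emph{local fraction} at $\ell$. For every automorphism $\sigma$, the element $\sigma b$ agrees with a denominator of $\sigma\alpha$ up to a unit at all places above $\ell$.

\section{Congruences}

The congruences in the next lemma are of the kind used in \cite{ad, impw}.

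\begin{lemma} \label{lem:congruences}
Let $\alpha \in \QQ(\zeta_m)$ be unimodular, and define $U,V,n$ in one of the following ways.
\begin{enumerate}
\item[(a)] If $5 \nmid m$, let $\sigma$ be the automorphism $\zeta_m \mapsto \zeta_m^5$, and put $(U,V,n) = (\sigma\alpha, \alpha^5, 25)$.
\item[(b)] If $3$ exactly divides $m$, let $\tau$ be the nontrivial automorphism over $\QQ(\zeta_{m/3})$, and put $(U,V,n) = (\alpha^3, (\tau\alpha)^3, 27)$.
\end{enumerate}
Then there exists $Q \in \Zbar$ with $G(Q) = e^{6h(\alpha)}$ and
\begin{equation} \label{eq:congruence}
QU, \quad QV, \quad Q(U-V)/\sqrt{n} \in \Zbar.
\end{equation}
\end{lemma}
\begin{proof}
Take $Q$ to be the product of denominators of $U$ and $V$. Only the last condition in \eqref{eq:congruence} needs checking, and only at the prime dividing $n$. Let $a/b$ be a local fraction for $\alpha$ there. In (a) we have $(\sigma a) b^5 \equiv a^5 (\sigma b) \pmod 5$. In (b), put $u = a (\tau b)$. Each factor of $u^3 - (\tau u)^3 = \prod_{j=0}^2 (u - \zeta_3^j \tau u)$ is divisible by $1-\zeta_3$.
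\end{proof}

\begin{lemma} \label{lem:eta}
Let $U \neq V$ be unimodular, and suppose that \eqref{eq:congruence} holds for a positive integer $n$ and a nonzero $Q \in \Zbar$. Put
\[
\eta = -\frac{nUV}{(U-V)^2} = \frac{n}{|U-V|^2}, \qquad \kappa = \frac{G(Q)^2}{G(\eta)}.
\]
Then all conjugates of $\eta$ are real and at least $n/4$. Moreover $\kappa \geq 1$, and $\kappa\, G(\eta-k) \geq 1$ for every integer $k \neq \eta$.
\end{lemma}
\begin{proof}
The first claim is clear. The numbers $R = Q^2(U-V)^2/n$ and $R\eta = -(QU)(QV)$ lie in $\Zbar$, and $G(R) = \kappa$. Apply Lemma~\ref{lem:means}(a) to $R$ and $R(\eta-k)$.
\end{proof}

\section{Wild ramification}

\begin{lemma} \label{lem:support}
Let $\Sigma$ be a subset of $\ZZ/3\ZZ$ of size $2$, or a subset of $\ZZ/5\ZZ$ of size $2$ or $3$. Then $\Sigma$ meets one of its translates in exactly one element.
\end{lemma}
\begin{proof}
For size $2$, translate by the difference of the two elements. A set of size $3$ in $\ZZ/5\ZZ$ has the form $\{j-k,j,j+k\}$; translate by $2k$.
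\end{proof}

\begin{lemma} \label{lem:wild}
There is no small number whose level is divisible by $4$, $9$ or $25$.
\end{lemma}
\begin{proof}
Let $\alpha$ be small of level $m$, with $p^2 \mid m$ and $p \in \{2,3,5\}$. The elements $1, \zeta_m, \dots, \zeta_m^{p-1}$ form a basis of $\ZZ[\zeta_m]$ over $\ZZ[\zeta_{m/p}]$. This basis is orthonormal for the form $p^{-1}\Tr(x\overline{y})$, where $\Tr$ is the relative trace. Hence the matrix $M$ of multiplication by $\alpha$ is unitary under every embedding of $\QQ(\zeta_{m/p})$.

Let $Q$ be the product of denominators of the $p$ relative conjugates of $\alpha$. Then $Q$ times any minor of $M$ lies in $\Zbar$. Indeed, let $a/b$ be a local fraction for $\alpha$, and let $M_a, M_b$ be the matrices of $a,b$. Since
\[
\begin{pmatrix} M_b \\ M_a \end{pmatrix} = \begin{pmatrix} I \\ M \end{pmatrix} M_b,
\]
any minor of $M$ times $\det M_b$ is, up to sign, a maximal minor of the left side; and $\det M_b$ is the relative norm of $b$. Thus each nonzero minor $\Delta$ satisfies $A(|\Delta|^2) \geq G(Q)^{-2} = e^{-2ph(\alpha)} > 2^{-p/2}$. By the Cauchy--Binet formula, the maximal minors of any fixed set of rows satisfy $\sum |\Delta|^2 = 1$. So fewer than $2^{p/2}$ of them are nonzero.

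Write $\alpha = \sum_j a_j \zeta_m^j$ and $\Sigma = \{j \in \ZZ/p\ZZ: a_j \neq 0\}$. The $(i,j)$ entry of $M$ is nonzero exactly when $i-j \in \Sigma$. The definition of the level gives $\#\Sigma \geq 2$. The supports of two orthogonal rows cannot meet in exactly one element, so by Lemma~\ref{lem:support} we have $\#\Sigma = 3$ if $p=3$ and $\#\Sigma \geq 4$ if $p=5$. For $p = 2,3$, a single row now contradicts the previous paragraph.

For $p=5$, take two rows. They form a matrix of rank $2$ with five nonzero columns and at most five nonzero maximal minors. This forces four of the columns to be proportional, as every other partition into proportionality classes gives at least six nonzero minors. Some linear combination of the two rows is then a standard basis vector. The other three rows are orthogonal to it, so some column of $M$ contains three zeros. This contradicts $\#\Sigma \geq 4$.
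\end{proof}

\section{Tame ramification at $3$}

We first record some properties of $\gamma$. The Gauss sum $g = \gamma\sqrt{-7}$ satisfies $g\overline{g} = 7$ and $g^3 = 7J$ with $J = (1 \pm 3\sqrt{-3})/2$. An automorphism $\tau$ which inverts $\zeta_3$ and fixes $\zeta_7$ sends $g$ to $\overline{g}$. Consequently
\[
\tau\gamma = -\gamma^{-1}, \qquad (\gamma/\tau\gamma)^3 = -\gamma^6 = J/\overline{J},
\]
and $J/\overline{J}$ is a root of $7X^2+13X+7$. In particular $\gamma$ is a unit away from $7$, and has valuation $\pm 1/6$ at every place above $7$ (where $7$ has valuation $1$).

\begin{lemma} \label{lem:three}
If $\alpha$ is small of level $m$ and $3$ exactly divides $m$, then $\alpha \in \mu\gamma \cup \mu\gamma^{-1}$.
\end{lemma}
\begin{proof}
Take $U,V$ as in Lemma~\ref{lem:congruences}(b). If $U=V$, then $\zeta_3^j\alpha$ is fixed by $\tau$ for some $j$, contrary to the definition of the level. So Lemma~\ref{lem:eta} applies with $n=27$. For real $x \geq 27/4$ we have
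\[
x \geq 8\,|x-7|^{1/8}.
\]
For $x \geq 7$ this is the AM--GM inequality, and for $x \leq 7$ the right side is at most $8 \cdot 2^{-1/4} < 27/4$. If $\eta \neq 7$, we obtain the contradiction
\[
e^{12h(\alpha)} = \kappa\, G(\eta) \geq 8\, \kappa^{7/8} \bigl(\kappa\, G(\eta-7)\bigr)^{1/8} \geq 8.
\]
Hence $\eta=7$, that is, $(\alpha/\tau\alpha)^3$ is a root of $7X^2+13X+7$.

Extend $\tau$ to $\QQ(\zeta_{7m})$ so that it fixes $L = \QQ(\zeta_{7m/3})$. After inverting $\alpha$ if necessary and multiplying it by a power of $\zeta_3$, we have $\alpha/\tau\alpha = \gamma/\tau\gamma$. Then $\beta = \alpha/\gamma$ is a unimodular element of $L$, and we must show that $\beta \in \mu$.

For unimodular $x$ in a number field we have $h(x) = \frac12 \sum_v n_v \bigl|\log|x|_v\bigr|$, where $v$ runs over the finite places and the weights $n_v$ above each prime sum to $1$. Averaging this formula over the conjugate numbers $\alpha = \beta\gamma$ and $\tau\alpha = -\beta/\gamma$ gives
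\begin{equation} \label{eq:max}
h(\alpha) = \frac12 \sum_v n_v \max\bigl\{ \bigl|\log|\beta|_v\bigr|, \bigl|\log|\gamma|_v\bigr| \bigr\}.
\end{equation}
The places not above $7$ therefore contribute less than $(\log 2)/4 - (\log 7)/12 < 0.012$ to $h(\beta)$.

Let $\rho$ generate the inertia group of $L$ at $7$, which is cyclic of order $6 \cdot 7^k$ for some $k$. Then $\rho\beta/\beta$ is a unit above $7$, so its height is less than $0.024$. By Theorem~\ref{T:known}(b) it is a root of unity. After multiplying $\beta$ by a root of unity of $7$-power order in $L$, we may assume that $\rho\beta/\beta$ has order prime to $7$. It is then fixed by $\rho$, so its order divides $6$. As $\zeta_3 \notin L$, we get $\rho\beta = \pm\beta$.

It follows that the valuations of $\beta$ above $7$ lie in $\frac12\ZZ$. For $\nu \in \frac12\ZZ$ we have $\max\{|\nu|, \frac16\} \geq \frac16 + \frac23|\nu|$, so \eqref{eq:max} yields $h(\alpha) \geq (\log 7)/12 + \frac23 h(\beta)$. Thus $h(\beta) < 0.018$, and $\beta \in \mu$ by Theorem~\ref{T:known}(b).
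\end{proof}

\section{Levels prime to $30$}

\begin{lemma} \label{lem:auxiliary}
For all real $x \geq 0$,
\[
x+6 \geq e^{1.9995}\, x^{7/50}\, |x-1|^{3/50}\, |x-2|^{1/50}.
\]
\end{lemma}
\begin{proof}
On each interval in Table~\ref{table:amgm} we have
\[
x+6 = c_0 x + c_1|x-1| + c_2|x-2| + c_3.
\]
Apply the AM--GM inequality with weights $(w_0,w_1,w_2,w_3) = (7,3,1,39)/50$.
\end{proof}

\begin{table}[ht]
\begin{tabular}{c|cccc|c}
Interval & $c_0$ & $c_1$ & $c_2$ & $c_3$ & $\sum_i w_i \log(c_i/w_i)$ \\ \hline
$[0,1]$ & $1.9$ & $0.8$ & $0.1$ & $5$ & $2.0018\ldots$ \\
$[1,2]$ & $0.7$ & $0.7$ & $0.4$ & $5.9$ & $2.010\ldots$ \\
$[2,\infty)$ & $0.45$ & $0.3$ & $0.25$ & $6.8$ & $1.99954\ldots$
\end{tabular}
\caption{Coefficients in the proof of Lemma~\ref{lem:auxiliary}.}
\label{table:amgm}
\end{table}

In the next proof, both the passage from $\alpha$ to $z$ and the treatment of the case $z \in \mu$ are adapted from \cite[\S 4]{okazaki}.

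\begin{lemma} \label{lem:coprime}
If $\gcd(m,30)=1$, then every positive height in $\QQ(\zeta_m)$ exceeds $0.1706$.
\end{lemma}
\begin{proof}
By Northcott's theorem, we may choose $\alpha \in \QQ(\zeta_m)$ of least positive height $h$. We may assume that $h < (\log 2)/4$, so $\alpha$ is unimodular. Take $U,V,Q$ as in Lemma~\ref{lem:congruences}(a). Since $U$ and $V$ have different heights, $U \neq \pm V$. With $\eta,\kappa$ as in Lemma~\ref{lem:eta}, put
\[
\xi = \eta-6, \qquad P = \frac{3U+2V}{5}, \qquad P' = \frac{2U+3V}{5}, \qquad z = \frac{P}{P'}.
\]
By \eqref{eq:congruence} we have $QP, QP' \in \Zbar$. Also $|P|^2 = |P'|^2 = \xi/\eta$ under every embedding. Hence $z$ is unimodular, and Lemma~\ref{lem:means}(c) gives
\begin{equation} \label{eq:descent}
\kappa\, G(\xi) = G(QP')^2 \geq e^{2h(z)}.
\end{equation}
Note that $z \neq \pm 1$ and $U/V = (3z-2)/(3-2z)$.

Suppose that $z \in \mu$. Then $z^{2m}=1$ and $\sigma z = z^5$, so
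\[
\frac{\sigma^2\alpha}{\alpha^{25}} = \frac{(3z-2)^5(3z^5-2)}{(3-2z)^5(3-2z^5)}.
\]
We claim that this fraction is in lowest terms. Modulo a common prime divisor $\mathfrak{p}$, we would have $3z^j \equiv 2$ and $2z^k \equiv 3$ with $j,k \in \{1,5\}$. Then $\mathfrak{p} \nmid 6$ and $z^{j+k} \equiv 1$. Since $j+k$ divides $30$ and $\gcd(30,2m)=2$, this gives $z \equiv \pm 1$. The sign $+$ is impossible. The sign $-$ forces $\mathfrak{p} \mid 5$, and hence $z=-1$ as $5 \nmid 2m$. This proves the claim. Lemma~\ref{lem:means} now gives
\[
26h \geq 6 \log G(3-2z) = 3 \log G\bigl(1 + 6|1-z|^2\bigr) \geq 3\log 7,
\]
contrary to $h < (\log 2)/4$.

Thus $z \notin \mu$, and $h(z) \geq h$ by the choice of $\alpha$. We have $\xi \neq 1$, since otherwise $U/V = (-11 \pm 5\sqrt{-3})/14 \notin \QQ(\zeta_m)$. We have $\xi \neq 2$, since otherwise $e^{12h} = 8\kappa \geq 8$. Combining Lemmas~\ref{lem:eta} and~\ref{lem:auxiliary} with \eqref{eq:descent}, we get
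\begin{align*}
e^{12h} = \kappa\, G(\xi+6)
&\geq e^{1.9995}\, \kappa^{39/50} \bigl(\kappa G(\xi)\bigr)^{7/50} \bigl(\kappa G(\xi-1)\bigr)^{3/50} \bigl(\kappa G(\xi-2)\bigr)^{1/50} \\
&\geq e^{1.9995 + 0.28h}.
\end{align*}
Hence $h \geq 1.9995/11.72 > 0.1706$.
\end{proof}

Lemmas~\ref{lem:wild}, \ref{lem:three} and~\ref{lem:coprime} cover all levels prime to $5$. We will need the following consequence, which is also a special case of \cite[Theorem~1.1]{okazaki}.

\begin{corollary} \label{cor:prime to 5}
If $5 \nmid m$, then every positive height in $\QQ(\zeta_m)$ is at least $(\log 7)/12$.
\end{corollary}
\begin{proof}
It suffices to see that the level $m'$ of a nonzero $\alpha \in \QQ(\zeta_m)$ is prime to $5$. Choose $\zeta \in \mu$ with $\zeta\alpha \in \QQ(\zeta_{m'})$, and write $\zeta = \zeta'\zeta''$ with $\zeta'$ of $5$-power order and $\zeta''$ of order prime to $5$. Consider the automorphism of $\Qab$ that squares roots of unity of $5$-power order and fixes those of order prime to $5$. It multiplies $\zeta\alpha$ by $\zeta'$, so $\zeta' \in \QQ(\zeta_{m'})$. Hence $\zeta''\alpha$ lies in the maximal subfield of $\QQ(\zeta_{m'})$ unramified at $5$, and $5 \nmid m'$ by minimality.
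\end{proof}

\section{Reduction to a system of quadrics}
\label{sec:reduction}

In this section and the next, we suppose that $\alpha$ is small of level $m$ and that $5$ exactly divides $m$. Put $K = \QQ(\zeta_{m/5})$ and $\zeta = \zeta_5$; note that $\sqrt5 \notin K$. For $j \in (\ZZ/5\ZZ)^\times$, let $\alpha_j$ be the image of $\alpha$ under the automorphism over $K$ with $\zeta \mapsto \zeta^j$. Let $Q$ be the product of denominators of the $\alpha_j$, and let $s$ be a square root of $\alpha_1\alpha_2\alpha_3\alpha_4$. Put
\[
\delta = G(Q)^{-2} = e^{-8h(\alpha)} > \tfrac14.
\]

Call $y$ \emph{admissible} if $Qsy \in \Zbar$. Since $s$ is unimodular, Lemma~\ref{lem:means} has the following consequences, which we use repeatedly.
\begin{itemize}
\item If $q \neq 0$ is a sum of products of two admissible numbers, then $G(q) \geq \delta$.
\item If $q \neq q'$ are two such sums, both totally positive, then $G(q+q') \geq \sqrt5\,\delta$.
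\end{itemize}
For $k \in \ZZ/5\ZZ$, define
\[
x_k = \frac{1}{5s}\Biggl( \frac{\alpha_1\alpha_4 + \alpha_2\alpha_3}{2} + \sum_{j=1}^4 \alpha_j\alpha_{2j}\zeta^{-jk} \Biggr),
\qquad
d = \frac{\alpha_1\alpha_4 - \alpha_2\alpha_3}{2is\sqrt5},
\]
and put $R_l = \sum_k x_k x_{k+l}$.

\begin{lemma} \label{lem:system}
These numbers have the following properties.
\begin{enumerate}
\item[(a)] The $x_k$ and $d$ are totally real, and
\begin{equation} \label{eq:system}
R_0 + d^2 = 1, \qquad R_1 = R_2 = -d^2.
\end{equation}
\item[(b)] The numbers $sx_k$ and $isd$ lie in $K$.
\item[(c)] The numbers $x_k \pm id$ are admissible, and hence so are $x_k \pm x_l$ for all $k,l$.
\item[(d)] Either $d \neq 0$ or at least two of the $x_k$ are nonzero.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $x_k = \frac15 \sum_{j=0}^4 X_j \zeta^{-jk}$, where $X_j = \alpha_j\alpha_{2j}/s$ for $j \neq 0$. For $j \neq 0$, the number $X_j$ is unimodular with inverse $X_{-j}$. The number $Y = \alpha_1\alpha_4/s$ is also unimodular, with $X_0 = (Y+Y^{-1})/2$ and $d = (Y-Y^{-1})/(2i\sqrt5)$. Hence the $x_k$ and $d$ are totally real, and $X_0^2 = 1-5d^2$. The formula $R_l = \frac15\sum_j X_jX_{-j}\zeta^{jl}$ then gives (a).

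With $\theta_\pm = (1 \pm \sqrt5)/2$, we have
\[
5s(x_k \pm id) = \theta_\pm \alpha_1\alpha_4 + \theta_\mp \alpha_2\alpha_3 + \sum_{j=1}^4 \alpha_j\alpha_{2j}\zeta^{-jk}.
\]
The right side is fixed by the automorphism $\zeta \mapsto \zeta^2$ over $K$, which gives (b). Its product with $Q$ is integral, so (c) need only be checked at $5$. Let $a/b$ be a local fraction for $\alpha$ at $5$, and multiply the right side by the relative norm of $b$. The result lies in $\ZZ_{(5)}[\zeta_{m/5}]$, and modulo $1-\zeta$ it is congruent to $(\theta_+ + \theta_- + 4)a^2b^2 \equiv 0$. As $5$ is unramified in $K$, the result is divisible by $5$. This gives (c).

If (d) fails, then by (a) exactly one $x_k$ is nonzero, and $X_j = x_k\zeta^{jk}$ for all $j$. Since $d=0$ we have $Y = X_0$, so $\alpha_2/\alpha_1 = X_2/Y = \zeta^{2k}$. Then $\zeta^{-2k}\alpha \in K$, contrary to the definition of the level.
\end{proof}

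\section{Solving the system}
\label{sec:solving}

One family of solutions of \eqref{eq:system} needs a separate estimate for the polynomial $\Phi(t) = t^4+t^3+t^2+t+1$.

\begin{lemma} \label{lem:Phi}
For real $t \in [-1,3]$, we have $\Phi(t) \geq 2.1\,|t(t+1)|$ and $\Phi(t) \geq 5|t|e^{t-1}$.
\end{lemma}
\begin{proof}
Put $r = |t(t+1)|$ and note that $\Phi(t) = 1 + (t^2+1)t(t+1)$. For $t \leq 0$ we have $r \leq 1/4$ and $t^2r \leq 27/256$, so $\Phi(t) \geq 5/8 \geq 2.1r$. For $t>0$ we have $\Phi(t)/r = 1 + t^2 + 1/r$. This is at least $1 + t^2 + 1/(2t) \geq 1 + 3 \cdot 16^{-1/3} > 2.1$ if $t \leq 1$, and at least $1 + t^2 + 1/(2t^2) \geq 1+\sqrt2$ if $t \geq 1$. This proves the first inequality.

For $t>0$, the derivative of $\Phi(t)/(te^t)$ has the sign of
\[
-(t-1)(t^4-t^3-2t^2-2t-1).
\]
The quartic has exactly one positive root, and that root exceeds $1$. So the minimum on $(0,3]$ occurs at $t=1$ or $t=3$. The second inequality is an equality at $t=1$, and it holds at $t=3$ because $121 > 15e^2$.

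For $t=-u$ with $0 \leq u \leq 1$, the second inequality reads $1+u^5 \geq 5u(1+u)e^{-1-u}$. The right side is increasing, and is less than $1$ at $u=0.6$. For $u \geq 0.6$ it is at most $8e^{-1.6}u < 1.62u$, whereas $1+u^5 \geq 5 \cdot 4^{-4/5}u > 1.64u$ by the AM--GM inequality.
\end{proof}

\begin{lemma} \label{lem:family}
Let $z \in K$ be unimodular, and suppose that $t = 1+z+z^{-1}$ is not $0$ or $-1$. If $q$ is a denominator of $t$, then $G(q)^4\, G(\Phi(t)) > 4$.
\end{lemma}
\begin{proof}
If $z = P/P'$ in lowest terms, then $PP'$ is a denominator of $t$, so $G(q) = e^{2h(z)}$. Suppose that $z \notin \mu$. Since $q^2t(t+1)$ is a nonzero algebraic integer, Lemma~\ref{lem:Phi} and Corollary~\ref{cor:prime to 5} give
\[
G(q)^4\, G(\Phi(t)) \geq 2.1\, G(q)^2 \geq 2.1 \cdot 7^{1/3} > 4.
\]

Now suppose that $z$ has finite order $n$, so that $5 \nmid n$ and $n \neq 2,3$. The mean $A(z)$ is negative only when $n$ is a product of an odd number of distinct primes, and then it equals $-1/\phi(n)$. If $n \neq 7$, it follows that $A(t) \geq 4/5$. As $G(t) \geq 1$, Lemma~\ref{lem:Phi} then gives $G(\Phi(t)) \geq 5e^{-1/5} > 4$. If $n=7$, then $t^3-2t^2-t+1=0$, and $\Phi(t) = 8t^2+3t-2$ has norm $71 > 4^3$.
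\end{proof}

\begin{lemma} \label{lem:five}
There is no small number whose level is exactly divisible by $5$.
\end{lemma}
\begin{proof}
We show that the conclusions of Lemma~\ref{lem:system} are incompatible with $\delta > 1/4$. They are preserved when the indices $k$ are permuted by an affine map of $\ZZ/5\ZZ$, and we use this symmetry freely. Write $\mathbf{x} = (x_0,\dots,x_4)$.

Suppose first that one of $x_0,\dots,x_4,d$ vanishes. Then $id$ and all of the $x_k$ are admissible. Taking means in $R_0+d^2=1$ shows that at most three of these six numbers are nonzero. If $d=0$, then $\mathbf{x}$ has two or three nonzero entries, and Lemma~\ref{lem:support} contradicts $R_1=R_2=0$. If $d \neq 0$, then $\mathbf{x}$ has at most two nonzero entries, so one of $R_1,R_2$ vanishes; this contradicts \eqref{eq:system}. From now on, all six numbers are nonzero.

\medskip
\emph{Case 1: the $x_k^2$ take at least four values.}
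For nonnegative reals $Y_1,\dots,Y_4$, there is an inequality of Stieltjes (see \cite[\S 6.7]{szego}):
\[
\prod_{i<j}|Y_i-Y_j| \leq 12^{-3}(Y_1+\dots+Y_4)^6.
\]
To check it, assume that $Y_1=0$ and that the sum is $12$. At a maximum, the Lagrange conditions say that $f = \prod_i (X-Y_i)$ satisfies $X(f''-f')+4f=0$. Hence $f = X^4-12X^3+36X^2-24X$, which has discriminant $12^6$.

Applying this to four distinct squares $x_k^2$, we find that their sum has mean at least $\sqrt{12}\,\delta$. The fifth square has mean at least $\delta/4$, because $2x_k$ is admissible. The five numbers $x_k^2+d^2 = (x_k+id)(x_k-id)$ are not all equal, so their sum has mean at least $(3+\sqrt5)\delta$. Taking means in the identity $5 = 4R_0 + \sum_k (x_k^2+d^2)$ gives the contradiction
\[
5 \geq \bigl(4\sqrt{12} + 4 + \sqrt5\bigr)\delta > 20\delta.
\]

\medskip
\emph{Case 2: three of the $x_k^2$ are equal.}
We may assume that $x_4^2=x_0^2=x_1^2$. Up to $k \mapsto -k$, there are three possibilities.

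If $\mathbf{x} = (a,-a,b,c,-a)$, then $R_2 = a^2 > 0$, contrary to \eqref{eq:system}.

If $\mathbf{x} = (a,a,b,c,a)$, then $R_1-R_2 = (a-b)(a-c)$, and we may assume that $b=a$. Now \eqref{eq:system} gives $d^2 = -3a^2-2ac$ and $(a-c)^2=1$. Hence $a^2+d^2 = \pm 2a - 4a^2 \leq 1/4$ under every embedding, so $\delta \leq 1/4$.

If $\mathbf{x} = (a,a,b,c,-a)$, then $d^2 = a^2-2ac$, and $R_1=R_2$ reads $(a+c)(c-b) = (a-c)^2$. Since $2a(a-c) = a^2+d^2 \neq 0$, the numbers $B = c-b$ and $t = (a-c)/B$ are nonzero. Moreover $t \in K$, and $B$, $Bt = a-c$ and $Bt^2 = a+c$ are admissible. In these variables, \eqref{eq:system} becomes
\[
4d^2 = B^2t^2(t+1)(3-t), \qquad B^2\,\Phi(t) = 1.
\]
The first equation shows that all conjugates of $t$ lie in $(-1,3)$, and that $(t-1)^2-4$ is the square of $2id/(Bt) \in K$. So $t = 1+z+z^{-1}$ for some unimodular $z \in K$. Let $q$ be a denominator of $t$. Since $B$ and $Bt^2$ are admissible, so is $B/q^2$. By Lemma~\ref{lem:family},
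\[
\delta \leq G(B/q^2)^2 = \frac{1}{G(q)^4\,G(\Phi(t))} < \frac14.
\]

\medskip
\emph{Case 3: the $x_k^2$ take three values, with multiplicities $1,2,2$.}
Place the unrepeated value at $k=0$. Up to multiplying the indices by a unit, $\mathbf{x}$ has one of the following six forms, with $a^2,b^2,c^2$ distinct.

If $\mathbf{x} = (c,a,b,b,a)$, then $R_1-R_2 = (a-b)(2c-a-b)$, so $2c=a+b$. Then $1 = R_0-R_1 = 5(a-c)^2$, so $\delta \leq 1/5$.

If $\mathbf{x} = (c,a,b,-b,-a)$, then $R_1=R_2$ reads $(a+2b)^2 = 5b^2$, contrary to $\sqrt5 \notin K$.

If $\mathbf{x} = (c,a,b,-b,a)$, then $R_2 = a^2 > 0$.

If $\mathbf{x} = (c,a,a,b,b)$, then $R_1-R_2 = (a-b)^2 \neq 0$.

If $\mathbf{x} = (c,a,-a,-b,b)$, then \eqref{eq:system} gives $2c(a+b) = (a-b)^2$ and $2d^2 = a^2+b^2$. Put $S = a+b$ and $W = 2c+S$. Then
\[
4 = W^2 + 3WS + S^2, \qquad W^2 = 2\bigl((c-a)^2+(c-b)^2\bigr) + 3(a-b)^2,
\]
and $WS = (a-b)^2+S^2$ is totally positive. We have $(c-a)^2 \neq (c-b)^2$, as otherwise $2c=S$ and then $ab=0$. Therefore $G(W^2) \geq (2\sqrt5+3)\delta > 7.4\delta$. As $G(S^2) \geq \delta$, we also get $G(WS) > 2.7\delta$. Hence $4 > (7.4+8.1+1)\delta$, a contradiction.

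If $\mathbf{x} = (c,a,a,-b,b)$, then $R_1=R_2$ reads $2b(b-c) = (a-b)^2$. Put $B=2b$ and $t = (a-b)/B \in K$. Then $B$, $Bt$ and $Bt^2 = b-c$ are admissible, and \eqref{eq:system} becomes
\[
d^2 = B^2\bigl(t^3-t-\tfrac14\bigr), \qquad B^2\,\Phi(t) = 1.
\]
The first equation shows that $t^3-t$, $t+1$ and $t^2$ are totally positive. Also $t^2-t-1 \neq 0$, because $\sqrt5 \notin K$. The second equation can be written as
\[
1 = B^2(t^2-t-1)^2 + 2B^2t^2(t+1) + B^2(t^3-t),
\]
and taking means gives $1 \geq 4\delta$. This contradiction completes the last case.
\end{proof}

\section{Small heights}
\label{sec:small}

We can now assemble the results stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{T:main}]
After multiplying by a root of unity, we may assume that $\alpha$ is small of level $m$. Part (b) is Lemma~\ref{lem:coprime}. For (a), recall that $m \not\equiv 2 \pmod 4$. By Lemmas~\ref{lem:wild} and~\ref{lem:five}, $m$ is not divisible by $2$, $5$ or $9$. So $3$ exactly divides $m$, and Lemma~\ref{lem:three} applies.
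\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:main}]
The value $(\log 2)/4$ is attained by $(1+\sqrt{-7})/\sqrt8$. Suppose that $\alpha$ lies in a compositum of quadratic fields and that $0 < h(\alpha) < (\log 2)/4$. Then $\alpha$ is unimodular. Its valuations above $7$ lie in $\frac12\ZZ$, so $\alpha \notin \mu\gamma^{\pm1}$. By Theorem~\ref{T:main}(a), its level $m$ is prime to $30$.

If $\QQ(\alpha)$ were unramified outside $2,3,5$, then some power of $\alpha$ would lie in $\QQ(\alpha) \cap \QQ(\zeta_m) = \QQ$, forcing $\alpha \in \mu$. So some prime $p \geq 7$ ramifies in $\QQ(\alpha)$, with inertia group $\{1,\tau\}$ of order $2$. Put $U=\alpha$ and $V=\tau\alpha \neq \alpha$, and let $Q$ be the product of their denominators. The automorphism $\tau$ acts trivially modulo each prime above $p$, and the product of these primes has square $(p)$. Writing $\alpha$ as a reduced fraction in the semilocal ring of $\QQ(\alpha)$ at $p$, we deduce that \eqref{eq:congruence} holds with $n=p$.

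In Lemma~\ref{lem:eta} the number $\eta-1$ is now totally positive, so
\[
e^{4h(\alpha)} = \kappa\,G(\eta) \geq \kappa + \kappa\,G(\eta-1) \geq 2,
\]
a contradiction.
\end{proof}

\begin{remark}
To identify the second smallest height in $\Qab$ as $(\log 2)/4$, it remains to rule out heights between $0.1706$ and $(\log 2)/4$ at levels prime to $30$. A better choice of exponents in Lemma~\ref{lem:auxiliary} will not do this. Indeed, the values $\kappa=1$ and $\xi = 2+\sqrt2$ satisfy $\kappa G(\xi) \geq \sqrt2$, $\kappa G(\xi-1) \geq 1$ and $\kappa G(\xi-2) \geq 1$, and yet $\kappa G(\xi+6) = \sqrt{62} < 8$.
\end{remark}

\end{document}
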